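\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sst}{\refstepcounter{subsection}\par\bigskip\noindent\textbf{\thesubsection. }}
\newcommand{\Cp}{\mathbb{C}}
\newcommand{\Ap}{\mathbb{A}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Ou}{\mathcal{O}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\qt}{\mathfrak{q}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Equivariant multiplicities of wobbly components\\ of integrable systems}
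\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and the main results}

\sst Let $\Mo$ be a smooth connected quasi-projective complex variety of dimension $2n$ with a symplectic form $\omega$. Let $T=\Cp^*$ act on $\Mo$, scaling $\omega$ with a positive weight. Let $\Ap$ be an $n$-dimensional $T$-module with positive weights $e_1,\ldots,e_n$, and let
$$\theta=(\theta_1,\ldots,\theta_n)\colon\Mo\to\Ap$$
be a proper surjective equivariant morphism. Such a map is called a smooth \emph{pre-integrable system}, and the scheme $\Co=\theta^{-1}(0)$ is called its \emph{core}. The main example is the Hitchin map on the moduli space of stable Higgs bundles of coprime rank and degree. Its core is the global nilpotent cone. (See \cite{BB}, \cite{HH} and \cite[Section 2]{MZ} for the background.)

To a point $p$ of the fixed locus $\Mo^T$ one attaches its upward and downward flows
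$$W_p^+=\{q\in\Mo\mid\lim_{s\to0}s\cdot q=p\},\qquad W_p^-=\{q\in\Mo\mid\lim_{s\to\infty}s\cdot q=p\}.$$
For a connected component $F$ of $\Mo^T$, the unions $W_F^{\pm}=\bigcup_{p\in F}W_p^{\pm}$ are smooth irreducible locally closed subvarieties. The irreducible components of the core are the closures $\Co_F$ of those $W_F^-$ which have dimension~$n$. From now on, $F$ is a component with $\dim W_F^-=n$. If $\omega$ has weight one, as it does for Higgs bundles, this is no restriction.

The core is usually non-reduced, and it is difficult to find the multiplicity $m_F$ of its component $\Co_F$. On the other hand, it is easy to find the positive weights $w_1,\ldots,w_n$ of $T$ on the tangent space $T_p\Mo$, $p\in F$. They define the \emph{virtual equivariant multiplicity}
$$\mu_F(t)=\frac{(1-t^{e_1})\ldots(1-t^{e_n})}{(1-t^{w_1})\ldots(1-t^{w_n})},$$
a $K$-theoretic relative of the equivariant multiplicities of \cite{Rossmann} and \cite{Brion}. A fixed point $p$ is \emph{very stable} if $W_p^+\cap\Co=\{p\}$. The component $F$ is called \emph{very stable} if it contains such a point, and \emph{wobbly} otherwise.

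In 2022, T. Hausel and N. Hitchin proved that $m_F=\mu_F(1)$ for the very stable components of the global nilpotent cone \cite{HH}. For a wobbly component, $\mu_F(t)$ need not be a polynomial, and $\mu_F(1)$ need not be an integer. In 2026, A. Minets and F. \v{Z}ivanovi\'c introduced the \emph{genuine equivariant multiplicity} $m_F(t)$, which discards the contribution of the other components of the core meeting $F$ \cite{MZ}. It is a Laurent polynomial with $m_F(1)=m_F$, and its coefficients can be negative. They showed that $m_F(t)$ and $\mu_F(t)$ are the same function exactly when $F$ is very stable. They also computed $m_F(t)$ for Hilbert schemes of two points on elliptic surfaces, and proposed the following.

\begin{conjecture}[A. Minets, F. \v{Z}ivanovi\'c, 2026]\label{conj}
If $F$ is wobbly, then $\mu_F(t)<m_F(t)$ for all real $t\geq1$.
\end{conjecture}

We prove this for every smooth pre-integrable system. Below, the degree of a rational function means the order of its pole at infinity.

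\begin{theorem}\label{theo:main}
If $F$ is wobbly, then $\mu_F(t)<m_F(t)$ for all $t\geq1$, and $\deg\mu_F(t)<\deg m_F(t)$. For an arbitrary $F$ one has
$$m_F\geq\frac{e_1\ldots e_n}{w_1\ldots w_n},$$
with equality if and only if $F$ is very stable.
\end{theorem}

Thus the formula of Hausel and Hitchin is a lower bound for all components, and it characterizes the very stable ones. The second result refines the first one by placing a polynomial with non-negative coefficients between the two multiplicities.

\begin{theorem}\label{theo:middle}
There is a polynomial $h_F(t)$ with non-negative integer coefficients such that $h_F(1)=m_F$, $\deg h_F(t)=\deg m_F(t)$, and the following holds.

\textup{i)} If $F$ is very stable, then $\mu_F(t)=h_F(t)$. Otherwise $\mu_F(t)<h_F(t)$ for all $t>0$, and $\deg\mu_F(t)<\deg h_F(t)$.

\textup{ii)} If the scheme $\Co_F$ is Cohen--Macaulay at the generic point of $F$, then $h_F(t)=m_F(t)$. Otherwise $h_F(t)<m_F(t)$ for all $t>1$.
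\end{theorem}

In particular, a negative coefficient in $m_F(t)$ can occur only if $\Co_F$ is not Cohen--Macaulay. We do not treat the further conjectures of \cite{MZ}, which concern mirror symmetry.

Here is the plan. In Subsection~\ref{sst:def} we specify the scheme structure on $\Co_F$ and define $m_F(t)$ in local coordinates. In Subsection~\ref{sst:reduction} we pass to a filtered Artinian complete intersection, whose Hilbert series is $h_F(t)$. Section~\ref{sect:local} is about such algebras. For $t<1$, the required estimate comes from a standard dimension count (Lemma~\ref{lemm:small}). This count does not work for $t>1$. The key step is Lemma~\ref{lemm:key}, which uses the Bezoutian of G. Scheja and U. Storch \cite{SS} to compare the values at $t$ and $t^{-1}$. In Section~\ref{sect:global} we compare $h_F(t)$ with $m_F(t)$, deduce both Theorems, and write down the bound for Higgs bundles.

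\sst\label{sst:def} We say that a function $\varphi$ on a $T$-stable open subset of $\Mo$ has \emph{degree} $i$ if $\varphi(s\cdot q)=s^i\varphi(q)$. For instance, $\theta_i$ has degree $e_i$. By \cite{Sumihiro}, some $T$-stable affine open subset $U\subseteq\Mo$ meets $F$. Let $\Ou$ be the local ring of $\Mo$ at the generic point of $F$, let $\mathfrak m$ be its maximal ideal, and let $K=\Cp(F)$ be its residue field. The space $\mathfrak m/\mathfrak m^2$ is graded and has no component of degree zero. Lift a homogeneous basis of it to homogeneous functions
$$x_1,\ldots,x_n,\ y_1,\ldots,y_r\in\Cp[U],\qquad\deg x_j=w_j>0,\quad\deg y_l=-u_l<0.$$
All the rings $\Ou/\mathfrak m^N$ are graded. Lifting a transcendence basis of $K$ to functions of degree zero and applying Hensel's lemma, we embed $K$ compatibly into their components of degree zero. This identifies the completion $\Oh$ with $K[[x,y]]$ in such a way that a function of degree $i$ is a series of monomials of degree $i$.

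Put $|\alpha|=\alpha_1w_1+\ldots+\alpha_nw_n$ for $\alpha\in\mathbb Z_{\geq0}^n$. There are finitely many monomials in $y$ of each degree, so
\begin{equation}
\theta_i=\sum_{\alpha}\theta_{i,\alpha}(y)\,x^{\alpha},\qquad\theta_{i,\alpha}\in K[y]\text{ is homogeneous of degree }e_i-|\alpha|.\label{formula:theta}
\end{equation}
Functions of positive degree vanish on $W_p^-$ for $p\in F\cap U$, and functions of negative degree vanish on $W_p^+$. The codimensions of $W_F^-$ and $W_F^+$ are $n$ and $r$. Hence their ideals in $\Ou$ are $(x)=(x_1,\ldots,x_n)$ and $(y)=(y_1,\ldots,y_r)$ respectively.

We regard $\Co_F$ as a primary component of the scheme $\Co$. In other words, it has no embedded components and coincides with $\Co$ at its own generic point. Since $\Oh$ is flat over $\Ou$ and the ideal $(x)$ stays prime in $\Oh$, the ring $\Oh_{(x)}/(\theta)$ has length $m_F$, and the completed local ring of $\Co_F$ at the generic point of $F$ is $\Oh/\qt$, where
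$$\qt=\ker\bigl(\Oh\to\Oh_{(x)}/(\theta)\bigr).$$
Let $L=K(y)$. By (\ref{formula:theta}), each $\theta_i$ belongs to $L[[x]]$. Put
$$A=L[[x]]/(\theta_1,\ldots,\theta_n),$$
and let $R$ be the image of the polynomial ring $K[x,y]$ in $A$.

\begin{proposition}\label{prop:R}
One has $\dim_LA=m_F$. The ring $R$ is graded, and it is a finitely generated torsion-free $K[y]$-module of rank $m_F$. Moreover, $R\otimes_{K[y]}K[[y]]\cong\Oh/\qt$.
\end{proposition}

\begin{proof}
Let $L'$ be the field of fractions of $K[[y]]$. For each $N$,
$$\Oh_{(x)}/\bigl((\theta)+(x)^N\bigr)=L'[[x]]/\bigl((\theta)+(x)^N\bigr)=\bigl(A/(x)^N\bigr)\otimes_LL'.$$
For large $N$ the left-hand side equals $\Oh_{(x)}/(\theta)$. By Nakayama's lemma, $(x)^NA=0$ for such $N$. Hence $A\otimes_LL'=\Oh_{(x)}/(\theta)$ and $\dim_LA=m_F$.

Modulo $(x)^N$, the series $\theta_i$ are homogeneous polynomials. So $R'=K[x,y]/((\theta)+(x)^N)$ is a graded ring, finite over $K[y]$, with $R'\otimes_{K[y]}L=A$. The ring $R$ is the quotient of $R'$ by its $K[y]$-torsion, which is a graded ideal. This gives the second claim. Finally, $K[[y]]$ is flat over $K[y]$, so $R\otimes_{K[y]}K[[y]]$ embeds into $A\otimes_{K[y]}K[[y]]\subseteq A\otimes_LL'$. Its image is the image of $K[[y]][x]$, that is, $\Oh/\qt$.
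\end{proof}

For a finitely generated graded $K[y]$-module $V$, write $\chi_t(V)=\sum_i\dim_KV_i\cdot t^i$. This is a Laurent series in $t^{-1}$, and it converges for $t>1$. The genuine multiplicity compares the character of $\Co_F$ along $F$ with the character of the underlying reduced variety.

\begin{definition}\label{defi:genuine}
The \emph{genuine equivariant multiplicity} of $F$ is
$$m_F(t)=\frac{\chi_t(R)}{\chi_t(K[y])}=\chi_t(R)\cdot\prod_{l=1}^r(1-t^{-u_l}).$$
\end{definition}

A finite graded free resolution of $R$ shows that $m_F(t)$ is a Laurent polynomial whose value at~$1$ is the rank $m_F$.

\begin{example}
Let $E$ be an elliptic curve with an automorphism of order three, and let $\Mo$ be the minimal resolution of $(T^*E)/(\mathbb Z/3)$. Here $n=1$, $e_1=3$, and the core is a configuration of lines of type $\widetilde E_6$. Let $F$ be a point where lines of multiplicities $2$ and $1$ meet. Then $\deg x=2$, $\deg y=-1$, and $\theta=x^2y$ up to a unit. So $R=\Cp[x,y]/(x^2)$ and
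$$m_F(t)-\mu_F(t)=(1+t^2)-\frac{1-t^3}{1-t^2}=\frac{t^3}{1+t}.$$
\end{example}

\sst\label{sst:reduction} The algebra $A$ is not graded, but it has a useful filtration. Let $A_i$ be the ideal of $A$ generated by the monomials $x^{\alpha}$ with $|\alpha|\geq i$. We put
$$h_F(t)=\sum_{i\geq0}\dim_L(A_i/A_{i+1})\cdot t^i.$$
The next Proposition turns Theorem~\ref{theo:middle} (i) into a statement of local algebra.

\begin{proposition}\label{prop:reduction}
The series $\theta_i\in L[[x]]$ contains only monomials $x^{\alpha}$ with $|\alpha|\geq e_i$. The sum of its terms with $|\alpha|=e_i$ is $\bar\theta_i=\theta_i(x,0)\in K[x]$. The component $F$ is very stable if and only if the algebra $L[x]/(\bar\theta_1,\ldots,\bar\theta_n)$ is finite-dimensional.
\end{proposition}

\begin{proof}
All $y_l$ have negative degree. Hence in (\ref{formula:theta}) the coefficient $\theta_{i,\alpha}$ is zero for $|\alpha|<e_i$, lies in $K$ for $|\alpha|=e_i$, and lies in $(y)$ for $|\alpha|>e_i$. This proves the first two claims.

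Let $Z=W_F^+\cap\Co$. Its completed local ring at the generic point of $F$ is $\Oh/((y)+(\theta))=K[[x]]/(\bar\theta)$. The polynomials $\bar\theta_i$ are homogeneous, so $L[x]/(\bar\theta)$ is finite-dimensional exactly when this ring is Artinian, i.e., when $F$ is an irreducible component of $Z$.

Suppose $p\in F$ is very stable. Then the fibre of the limit map $Z\to F$ over $p$ is a single point, so $\dim_pZ\leq\dim F$, and $F$ is a component of $Z$. Conversely, let $F$ be a component of $Z$, and take $p\in F$ outside the other components. If $q\in W_p^+\cap\Co$, then $s\cdot q\in Z$ tends to $p$ as $s\to0$. Hence $s\cdot q\in F$ for small $s$, and $q=p$. Thus $p$ is very stable.
\end{proof}

\section{Complete intersections, local case}\label{sect:local}

\sst In this Section, $L$ is an arbitrary field, $S=L[[x_1,\ldots,x_n]]$, and $w_j$, $e_i$ are arbitrary positive integers. We call $|\alpha|=\sum\alpha_jw_j$ the \emph{weight} of $x^{\alpha}$. For $i\in\mathbb Z$, let $S_i$ be the ideal generated by the monomials of weight at least $i$. Thus $S_i=S$ for $i\leq0$, and $S_iS_j\subseteq S_{i+j}$.

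Fix series $f_i\in S_{e_i}$, $1\leq i\leq n$, such that $A=S/(f_1,\ldots,f_n)$ has finite dimension $m$. Let $\bar f_i$ be the component of $f_i$ of weight $e_i$; it may be zero. We call $f$ \emph{non-degenerate} if $L[x]/(\bar f_1,\ldots,\bar f_n)$ is finite-dimensional, and \emph{degenerate} otherwise.

For a quotient ring $B$ of $S$, let $B_i$ be the image of $S_i$, and let $H_B(t)$ be the Hilbert series of $\gr B=\bigoplus B_i/B_{i+1}$. Put
$$h(t)=H_A(t),\qquad\mu(t)=\prod_{i=1}^n\frac{1-t^{e_i}}{1-t^{w_i}},\qquad d=\sum_{i=1}^n(e_i-w_i).$$
The function $\mu$ has degree $d$, is regular at all $t>0$, and satisfies
\begin{equation}
\mu(t)=t^d\mu(t^{-1}),\qquad\mu'(1)=\frac d2\,\mu(1).\label{formula:symmetry}
\end{equation}
Choose monomials $v_1,\ldots,v_m$ giving a basis of $\gr A$, and denote their weights by $a_1,\ldots,a_m$. Then $h(t)=\sum t^{a_k}$, and the $v_k$ with $a_k\geq i$ form a basis of $A_i$.

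\begin{example}
Let $w_1=w_2=1$, $e_1=e_2=2$, $f_1=x_1^2+x_2^3$, $f_2=x_1x_2$. This system is degenerate. Since $x_2f_1-x_1f_2=x_2^4$, one can take the monomials $1$, $x_1$, $x_2$, $x_2^2$, $x_2^3$. Here $d=2$, $\mu(t)=1+2t+t^2$ and $h(t)=1+2t+t^2+t^3$.
\end{example}

We will use the following theorem of H. Wiebe \cite{Wiebe} (see also \cite{DR}). Let $\varphi_i=\sum_jc_{ij}x_j$, where $c_{ij}\in S$ and $1\leq i,j\leq n$. Then
\begin{equation}
\det(c_{ij})\notin(\varphi_1,\ldots,\varphi_n)\quad\text{if and only if}\quad\dim_LS/(\varphi_1,\ldots,\varphi_n)<\infty.\label{formula:Wiebe}
\end{equation}

\sst We need three Lemmas. The first one is a weighted form of the usual formula for the Hilbert function of a hypersurface section (cf. \cite{Singh}).

\begin{lemma}\label{lemm:small}
One has $h(t)\geq\mu(t)$ for $0<t\leq1$. If equality holds for some $t$ with $0<t<1$, then $h=\mu$ identically.
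\end{lemma}

\begin{proof}
Fix $k$, and put $B=S/(f_1,\ldots,f_{k-1})$, $B'=B/f_kB$. Multiplication by $f_k$ gives a linear map
$$B/B_{i+1-e_k}\to B/B_{i+1}$$
with cokernel $B'/B'_{i+1}$. Let $\kappa_{k,i}$ be the dimension of its kernel, and let $\kappa_k(t)=\sum_{i\geq0}\kappa_{k,i}t^i$. Since $\sum_i\dim(B/B_{i+1})\,t^i=H_B(t)/(1-t)$, counting dimensions gives
$$H_{B'}(t)=(1-t^{e_k})H_B(t)+(1-t)\kappa_k(t).$$
We apply this for $k=1,\ldots,n$, starting from $H_S(t)=\prod_j(1-t^{w_j})^{-1}$, and get
$$h(t)=\mu(t)+(1-t)\sum_{k=1}^n\kappa_k(t)\prod_{l>k}(1-t^{e_l}).$$
The coefficients of all these series grow at most polynomially, so the series converge for $0<t<1$. There each summand is non-negative, and it vanishes only if the series $\kappa_k$ is zero. The case $t=1$ follows by continuity.
\end{proof}

The second Lemma lets us cross the point $t=1$. The tensor $D$ in its proof is the Bezoutian of $f$. Its non-degeneracy is known from \cite{SS}; we include the short argument.

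\begin{lemma}\label{lemm:key}
There is a permutation $\sigma$ of $\{1,\ldots,m\}$ such that $a_k+a_{\sigma(k)}\geq d$ for all $k$.
\end{lemma}

\begin{proof}
Take a second set of variables $x'_1,\ldots,x'_n$ of the same weights, and put
$$b_{ij}=\frac{f_i(x'_1,\ldots,x'_{j-1},x_j,\ldots,x_n)-f_i(x'_1,\ldots,x'_j,x_{j+1},\ldots,x_n)}{x_j-x'_j}\in L[[x,x']].$$
Then
\begin{equation}
f_i(x)-f_i(x')=\sum_{j=1}^nb_{ij}\cdot(x_j-x'_j).\label{formula:Bezout}
\end{equation}
Every monomial of $b_{ij}$ has total weight at least $e_i-w_j$. Hence every monomial of $\det(b_{ij})$ has total weight at least $d$. Let $D$ be the image of this determinant in $A\otimes_LA$ under $x_j\mapsto x_j\otimes1$, $x'_j\mapsto1\otimes x_j$. It belongs to $\sum_{i+j\geq d}A_i\otimes A_j$, so
\begin{equation}
D=\sum_{k,l}D_{kl}\,v_k\otimes v_l,\qquad\text{where }D_{kl}=0\text{ if }a_k+a_l<d.\label{formula:D}
\end{equation}

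We claim that the matrix $(D_{kl})$ is invertible. The left-hand side of (\ref{formula:Bezout}) vanishes in $A\otimes A$. By Cramer's rule, $(x_j\otimes1)D=(1\otimes x_j)D$ for all $j$. Therefore the map
$$\Psi\colon\Hom_L(A,L)\to A,\qquad\Psi(\lambda)=(\mathrm{id}\otimes\lambda)(D),$$
is a homomorphism of $A$-modules. Suppose its kernel is non-zero. The ideal $(x)$ is nilpotent in $A$, so the kernel contains a non-zero functional annihilated by all $x_j$. Such a functional is proportional to the evaluation $\lambda_0$ at the origin. But $\Psi(\lambda_0)=\det(b_{ij}(x,0))$, and $f_i=\sum_jb_{ij}(x,0)x_j$ by (\ref{formula:Bezout}). According to (\ref{formula:Wiebe}), this determinant is non-zero in $A$, a contradiction.

Thus $\Psi$ is injective and $\det(D_{kl})\neq0$. Hence there is a permutation $\sigma$ with $D_{k,\sigma(k)}\neq0$ for all $k$. By (\ref{formula:D}), it has the required property.
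\end{proof}

The third Lemma is responsible for strictness.

\begin{lemma}\label{lemm:degree}
If $f$ is degenerate, then $a_k>d$ for some $k$.
\end{lemma}

\begin{proof}
Write $f_i=\sum_jc_{ij}x_j$ with $c_{ij}\in S_{e_i-w_j}$. Let $\bar c_{ij}$ be the component of $c_{ij}$ of weight $e_i-w_j$; components of negative weight are zero. Then $\bar f_i=\sum_j\bar c_{ij}x_j$. Put $\Delta=\det(c_{ij})$ and $\bar\Delta=\det(\bar c_{ij})$. The polynomial $\bar\Delta$ is homogeneous of weight $d$, and $\Delta-\bar\Delta\in S_{d+1}$.

Since $f$ is degenerate, $S/(\bar f)$ is infinite-dimensional, and (\ref{formula:Wiebe}) gives $\bar\Delta\in(\bar f)$. Taking components of weight $d$, we can write $\bar\Delta=\sum_ip_i\bar f_i$ with $p_i$ homogeneous of weight $d-e_i$. Then
$$\Delta-\sum_ip_if_i=(\Delta-\bar\Delta)-\sum_ip_i(f_i-\bar f_i)\in S_{d+1}.$$
So the image of $\Delta$ in $A$ lies in $A_{d+1}$. It is non-zero by (\ref{formula:Wiebe}) applied to $f$. Hence $A_{d+1}\neq0$.
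\end{proof}

\sst Combining the Lemmas, we obtain the local form of our result.

\begin{proposition}\label{prop:local}
If $f$ is non-degenerate, then $h=\mu$. If $f$ is degenerate, then $\deg h>\deg\mu$, and $h(t)>\mu(t)$ for all $t>0$.
\end{proposition}

\begin{proof}
Let $f$ be non-degenerate. Then $\bar f_1,\ldots,\bar f_n$ is a regular sequence, so $L[x]/(\bar f)$ has Hilbert series $\mu$. The algebra $\gr A$ is a quotient of this algebra, whence $h(t)\leq\mu(t)$ for $t>0$. Lemma~\ref{lemm:small} now gives $h=\mu$.

Let $f$ be degenerate. Lemma~\ref{lemm:degree} says that $\deg h>d$. Take $\sigma$ from Lemma~\ref{lemm:key}. All $a_k$ are non-negative and one of them exceeds $d$, so
\begin{equation}
a_k+a_{\sigma(k)}\geq d\text{ for all }k,\text{ with strict inequality for at least one }k.\label{formula:strict}
\end{equation}
We treat three ranges of $t$ in turn.

i) Let $t>1$. Using (\ref{formula:strict}), Lemma~\ref{lemm:small} and (\ref{formula:symmetry}), we get
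$$h(t)=\sum_kt^{a_k}>\sum_kt^{d-a_{\sigma(k)}}=t^dh(t^{-1})\geq t^d\mu(t^{-1})=\mu(t).$$

ii) Let $0<t<1$. By (i), the functions $h$ and $\mu$ are distinct, so $h(t)>\mu(t)$ by Lemma~\ref{lemm:small}.

iii) Let $t=1$. We know that $h(1)\geq\mu(1)$. Assume that both numbers are equal to $m$. Summing (\ref{formula:strict}) over $k$ and using (\ref{formula:symmetry}), we find
$$h'(1)=\sum_ka_k>\frac{dm}{2}=\mu'(1).$$
Then $h(t)<\mu(t)$ for $t$ slightly less than $1$, contrary to Lemma~\ref{lemm:small}.
\end{proof}

\begin{remark}
For $t=1$, Proposition~\ref{prop:local} is the weighted version of the classical local B\'ezout inequality. This case can also be deduced from \cite[Corollary 12.4]{Fulton} by the substitution $x_j\mapsto x_j^{w_j}$.
\end{remark}

\section{Components of the core, global case}\label{sect:global}

\sst We return to the notation of Subsections~\ref{sst:def} and~\ref{sst:reduction}. It remains to relate the filtered algebra $A$ to its graded subring $R$.

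\begin{proposition}\label{prop:global}
One has $\deg h_F(t)=\deg m_F(t)$. If $R$ is a free $K[y]$-module, then $h_F(t)=m_F(t)$. Otherwise $h_F(t)<m_F(t)$ for all $t>1$.
\end{proposition}

\begin{proof}
Let $v_1,\ldots,v_m$ be monomials in $x$ giving a basis of $\gr A$. They are homogeneous elements of $R$, linearly independent over $L$. So they span a free graded $K[y]$-submodule $P\subseteq R$ with $\chi_t(P)=h_F(t)\chi_t(K[y])$. Therefore
\begin{equation}
m_F(t)-h_F(t)=\chi_t(R/P)\cdot\prod_{l=1}^r(1-t^{-u_l}).\label{formula:difference}
\end{equation}
If $R$ is not free, then $R\neq P$, and the right-hand side of (\ref{formula:difference}) is positive for every $t>1$.

Suppose $R$ is free. Choose monomials in $x$ giving a $K$-basis of $R/(y)R$. By the graded Nakayama lemma, they form a $K[y]$-basis of $R$, and hence an $L$-basis of $A$. The generating function of their weights is $m_F(t)$. The ring $K[y]$ lives in non-positive degrees, so a monomial $x^{\alpha}$ is a combination of basis elements of weight at least $|\alpha|$. Hence the basis elements of weight at least $i$ form a basis of $A_i$, and $h_F(t)=m_F(t)$.

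Finally, let $a=\deg h_F(t)$. The component of $R$ of degree $i$ is spanned by monomials $x^{\alpha}y^{\beta}$ with $|\alpha|\geq i$, so it is contained in $A_i$ and vanishes for $i>a$. For $i=a$ it contains one of the $v_k$. Thus the highest power of $t$ in $\chi_t(R)$ is $t^a$, and the same is true for $m_F(t)$.
\end{proof}

\sst We can now finish the proofs of the main results.

\begin{proof}[Proof of Theorem~\textup{\ref{theo:middle}}]
By Proposition~\ref{prop:R}, the algebra $A$ is finite-dimensional and $h_F(1)=m_F$. By Proposition~\ref{prop:reduction}, the series $f_i=\theta_i$ satisfy the assumptions of Section~\ref{sect:local}, with $h=h_F$ and $\mu=\mu_F$, and $f$ is non-degenerate exactly when $F$ is very stable. So (i) is Proposition~\ref{prop:local}.

By Proposition~\ref{prop:R}, the completed local ring of $\Co_F$ at the generic point of $F$ is $R\otimes_{K[y]}K[[y]]$. It is a finite extension of the regular local ring $K[[y]]$. By the Auslander--Buchsbaum formula, it is Cohen--Macaulay if and only if it is free over $K[[y]]$. Since $R$ is graded, this means that $R$ is free over $K[y]$. Hence (ii) and the equality of degrees follow from Proposition~\ref{prop:global}.
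\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theo:main}}]
Let $F$ be wobbly. By Theorem~\ref{theo:middle},
$$\mu_F(t)<h_F(t)\leq m_F(t)\text{ for }t\geq1,\qquad\deg\mu_F(t)<\deg h_F(t)=\deg m_F(t).$$
In particular, $m_F>\mu_F(1)=\prod_i e_i/w_i$. If $F$ is very stable, then $m_F=h_F(1)=\mu_F(1)$.
\end{proof}

\sst In conclusion, we make the bound explicit for the global nilpotent cone. Let $X$ be a smooth projective curve of genus $g\geq2$ with canonical bundle $K_X$. Let $\Mo$ be the moduli space of stable Higgs bundles on $X$ of rank $N$ and of degree coprime to $N$. A fixed point has the form $(E,\Phi)$, where $E=\bigoplus_aE_a$ and $\Phi(E_a)\subseteq E_{a+1}\otimes K_X$. Denote by $\rho_j$ and $\delta_j$ the rank and the degree of the vector bundle
$$V_j=\bigoplus_a\mathcal{H}om(E_{a+j},E_a).$$

\begin{corollary}
Let $F$ be the component of $\Mo^T$ containing $(E,\Phi)$. Then the multiplicity of $\Co_F$ in the global nilpotent cone satisfies
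$$m_F\geq\prod_{j=2}^Nj^{\,(2j-1-\rho_j-\rho_{j-1})(g-1)+\delta_j-\delta_{j-1}}.$$
Equality holds if and only if $F$ contains a very stable Higgs bundle.
\end{corollary}

\begin{proof}
By Theorem~\ref{theo:main}, we only have to compute $\mu_F(1)$, to which the weight $1$ does not contribute. For $2\leq j\leq N$, the weight $j$ occurs in $\Ap=\bigoplus_{j=1}^NH^0(X,K_X^j)$ with multiplicity $(2j-1)(g-1)$. The subspace of weight $j$ in the tangent space to $\Mo$ at $(E,\Phi)$ is the first hypercohomology group of the complex
$$[\Phi,\,\cdot\,]\colon V_j\to V_{j-1}\otimes K_X,$$
see \cite{BR} and \cite{HH}. This complex is zero for $j>N$. For $j\geq2$, its other hypercohomology groups vanish by stability and Serre duality. By the Riemann--Roch theorem, the subspace has dimension $(\rho_j+\rho_{j-1})(g-1)+\delta_{j-1}-\delta_j$. Subtracting this from $(2j-1)(g-1)$ gives the exponent of $j$.
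\end{proof}

\end{document}
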